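\documentclass[twocolumn,pre,floatfix]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Domain walls and spin correlations in the bimodal and Gaussian Ising Spin Glasses in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact relation is derived between defect free energies and spin correlations in planar Ising Spin Glasses (ISGs). It holds at every temperature for any symmetric interaction distribution, including the bimodal ($\pm J$) and the Gaussian. The second difference of the mean square free energy of a pair of frustrated plaquettes is expressed through spin correlations and is bounded by their fourth moment. For the bimodal model the constant in the bound is independent of size and temperature. In the thermodynamic limit the spin glass correlation length is therefore never shorter than the length over which defect free energies decorrelate. On bimodal cylinders we prove that spin correlations reach distances of order $1/T$. If the published scaling form for domain wall free energies is assumed, together with the usual finite size hypothesis, the relation gives a bimodal exponent $\nu\geq 5.58(4)$, above both the Gaussian value and the Monte Carlo estimate $4.8(2)$. This last conclusion is conditional, and the exponent $\eta$ is not determined.
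\end{abstract}

\maketitle

\section{Introduction}

The square lattice Edwards-Anderson Ising Spin Glass (ISG) is believed to order only at zero temperature, whether its interactions are Gaussian or bimodal. It is disputed whether the two models have the same exponents when the thermodynamic limit (ThL) is taken before $T\to0$.

Lundow and Campbell \cite{lundow:15,lundow:17} extrapolated Monte Carlo data and concluded that they do not. For the bimodal model Ref.~\cite{lundow:15} finds $\eta=0.20(2)$ and $\nu=4.8(2)$ (its abstract quotes $4.2(1)$), against the Gaussian $\eta=0$ and $\nu=3.5(1)$. J\"org {\it et al} \cite{jorg:06} had argued for a single universality class. Fernandez {\it et al} \cite{fernandez:16} later found common scaling functions and $\eta=0.00(2)$. They estimated $1/\nu=0.283(6)$ for the Gaussian model only, as crossover effects were too strong in the bimodal case.

Domain wall free energies can be computed exactly at much lower temperatures than Monte Carlo can reach. They give the Gaussian stiffness exponent $\theta=-0.2793(3)$ \cite{khoshbakht:18} and the bimodal entropy exponent $\theta_S=0.50(1)$ \cite{thomas:11}. Thomas {\it et al} \cite{thomas:10} used such data to argue that some exponents depend on the distribution. The passage from domain walls to $\nu$ rests on the droplet assumption that one length controls both the free energies and the spin correlations.

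Little is known exactly about this link. Read and Ludwig \cite{read:00} showed that the free energy of a pair of frustrated plaquettes is symmetrically distributed, and predicted its behavior in the different phases. Merz and Chalker \cite{merz:02} related typical decay lengths on strips to Lyapunov exponents. The variance method of Aizenman and Wehr \cite{aizenman:90} bounds domain wall free energies by the size of the sample, without reference to correlations.

We prove one direction of the link at all temperatures: wherever defect free energies are correlated, spins are correlated too. The ingredients are the decomposition of a covariance into odd parts \cite{efron:81} and the quadratic identity of McCoy, Wu and Perk \cite{mccoy:80,perk:80}. As far as we know their combination, Eqs.~\eqref{exact} and \eqref{bound} below, is new. We first derive these, and then discuss the specific heat, the exponent $\eta$ and the exponent $\nu$. The results fall short of settling the universality question, since they bound the correlation length from below only. No simulations are reported.

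\section{Models and observables}

Spins $\sigma_x=\pm1$ occupy the sites of a finite connected graph drawn in the plane. Boxes and cylinders with free edges are included, but tori are not. For a bond $g=uv$ we write $\sigma_g=\sigma_u\sigma_v$ and $K_g=\beta J_g$, so that
\begin{equation}
Z(J)=\sum_\sigma\exp\Big(\sum_g K_g\sigma_g\Big).
\end{equation}
The $J_g$ are independent and symmetrically distributed, with finite variance. Square brackets denote the sample average. With $C(x,y)=\langle\sigma_x\sigma_y\rangle$ we put
\begin{equation}
G(x,y)=[C(x,y)^2],\quad G_4(x,y)=[C(x,y)^4],
\end{equation}
so $G_4\leq G$. The reduced susceptibility $\chi$ is the sum of $G$ over one site.

Given two faces $c,d$, let $J^{cd}$ be the sample obtained by reversing the bonds crossed by a dual path from $c$ to $d$ \cite{kadanoff:71}. Different paths give gauge equivalent samples, and $J^{cd}$ has the same distribution as $J$. The defect free energy and its mean square are
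\begin{equation}
F_{cd}=-T\ln\frac{Z(J^{cd})}{Z(J)},\qquad V(c,d)=[F_{cd}^2].
\end{equation}
If $c$ and $d$ are the two end faces of a cylinder, $F_{cd}$ is the usual antiperiodic minus periodic domain wall free energy.

Let $e=xx'$ and $f=yy'$ be distinct bonds. Call $a,a'$ the faces to the left and right of $x\to x'$, and $b,b'$ those to the left and right of $y\to y'$. The second difference of $V$ is
\begin{equation}
\Omega(e,f)=\frac{V(a,b')+V(a',b)-V(a,b)-V(a',b')}{2}.
\end{equation}
We also need the determinant
\begin{equation}
D=C(x,y)C(x',y')-C(x,y')C(x',y).
\end{equation}
Writing $D(k,k')$ for its value when $K_e,K_f$ are replaced by $k,k'$, we define
\begin{equation}
I(J)=\int_{-K_e}^{K_e}\!dk\int_{-K_f}^{K_f}\!dk'\,D(k,k').
\end{equation}

\section{Defect free energies and spin correlations}

The main result is the identity
\begin{equation}\label{exact}
\Omega(e,f)=\frac{T^2}{4}\,[I(J)\,I(J^{ab})],
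\end{equation}
together with the inequality
\begin{equation}\label{bound}
|\Omega(e,f)|\leq 8\sum_{z=y,y'}[J_f^2\,C(x,z)^4].
\end{equation}
Both hold for all $T>0$, and Eq.~\eqref{bound} extends to $T=0$ by dominated convergence.

To prove them, fix a face $o$ and put $h(c)=F_{oc}$. The difference $h(d)-h(c)$ is $F_{cd}$ evaluated in the sample $J^{oc}$, so its mean square is $V(c,d)$. With $u_e=h(a')-h(a)$ and $u_f=h(b')-h(b)$, polarization gives
\begin{equation}\label{cov}
\Omega(e,f)=[u_eu_f].
\end{equation}
Reversing $J_e$ exchanges $h(a)$ and $h(a')$ up to a common additive term. Thus $u_e$ is odd in $J_e$, and likewise $u_f$ is odd in $J_f$. Only the part of $u_e$ which is odd in $J_f$, and the part of $u_f$ which is odd in $J_e$, then contribute to Eq.~\eqref{cov}.

Let $Z_{\pm\pm}$ be the partition functions with interactions $\pm K_e,\pm K_f$, and set
\begin{equation}
\Delta(J)=\ln\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}}.
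\end{equation}
The two odd parts are $T\Delta(J^{oa})/2$ and $T\Delta(J^{ob})/2$. As $J^{oa}$ is distributed like $J$,
\begin{equation}\label{DD}
\Omega(e,f)=\frac{T^2}{4}\,[\Delta(J)\,\Delta(J^{ab})].
\end{equation}

Next introduce
\begin{equation}
A=Z^2\big(\langle\sigma_e\sigma_f\rangle-\langle\sigma_e\rangle\langle\sigma_f\rangle\big),\quad B=Z^2D.
\end{equation}
In Appendix I we show that neither depends on $K_e$ or $K_f$, and that
\begin{equation}\label{perk}
A(J^{ab})=-sB(J),\qquad A(J)=-sB(J^{ab}).
\end{equation}
Here $s=\pm1$ is the parity of the number of times that the chosen path crosses $e$ and $f$.

Let $Y$ be the integral of $Z(k,k')^{-2}$ over the same oriented rectangle as in $I$. Since $\partial_k\partial_{k'}\ln Z=A/Z^2$, we have $\Delta=AY$ and $I=BY$. Eq.~\eqref{perk} therefore gives, sample by sample,
\begin{equation}
\Delta(J)\,\Delta(J^{ab})=I(J)\,I(J^{ab}).
\end{equation}
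With Eq.~\eqref{DD} this proves Eq.~\eqref{exact}.

The Cauchy-Schwarz inequality now gives $|\Omega|\leq T^2[I^2]/4$. In Appendix II we show that
\begin{equation}\label{Ibound}
[I^2]\leq32\sum_{z=y,y'}[K_f^2\,C(x,z)^4],
\end{equation}
and Eq.~\eqref{bound} follows.

For the bimodal model, with $J=\pm1$, the summand in Eq.~\eqref{bound} is $G_4(x,z)$. For unit Gaussian interactions it is at most $4G_4\ln(\sqrt2/G_4)$. This follows from the entropy inequality for the probability density $C^4/G_4\leq1/G_4$, using $[\exp(J^2/4)]=\sqrt2$.

Eq.~\eqref{cov} can be summed along paths. Take two dual paths $\pi_1,\pi_2$ from $c$ to $d$ with no bond in common, and orient the crossed bonds so that each path passes from their left to their right. Then
\begin{equation}\label{paths}
V(c,d)=\sum_{e\in\pi_1}\sum_{f\in\pi_2}\Omega(e,f).
\end{equation}
On a cylinder of length $L$ we can use two straight seams on opposite sides. The bimodal domain wall free energy $\delta F$ then obeys
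\begin{equation}\label{cyl}
[\delta F^2]\leq16L^2\max G_4(x,z),
\end{equation}
where $x$ runs over the sites of one seam and $z$ over those of the other. The Gaussian bound has the extra logarithm given above.

\section{Specific heat}

For the bimodal model, an elementary bound on the integrated specific heat supplies a lower bound on $[\delta F^2]$. We use the parity effect for odd sizes noted in Ref.~\cite{hartmann:01}.

Consider the square lattice turned by $45^\circ$. Its sites are $(i,j)$ with $i$ taken modulo $2L$, $0\leq j\leq L$ and $i+j$ even, and bonds join $(i,j)$ to $(i\pm1,j+1)$. Let $L\geq3$ be odd. There are $N=L(L+1)$ spins, and a seam has $L$ bonds.

Every site has an even number of neighbors, so $\prod_gJ_g\sigma_g=\prod_gJ_g$ in every configuration. All energies of a sample are therefore equal modulo $4$. Reversing a seam shifts this class by $2$.

Put $\Phi(\beta)=\beta\,\delta F$, and let $w(\beta)$ be the sum of the thermal variances of the energy in the periodic and antiperiodic samples. The derivative $\Phi'$ is the difference of the two mean energies, so $|\Phi''|\leq w$. In each sample the mean energy exceeds the ground state energy by at most $TN\ln2$, because the free energy is at most the ground state energy. Hence
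\begin{equation}
\int_{2L}^{4L}w\,d\beta\leq\frac{N\ln2}{L}<L .
\end{equation}
One of the $2L$ unit intervals in this range thus has $\int w\,d\beta<1/2$, and it contains a point where $w<1/2$.

A variable with values spaced by $4$, whose mean lies at distance $d\leq2$ from the nearest allowed value, has variance at least $d(4-d)\geq2d$. At the point just found, $\Phi'$ is therefore within $1/4$ of an odd multiple of $2$. It follows that $|\Phi'|>5/4$ throughout the unit interval, and so, for every sample,
\begin{equation}
\int_{2L}^{4L}\Phi^2\,d\beta\geq\frac{(5/4)^2}{12}>\frac18 .
\end{equation}
Averaging over samples, there is a $\beta$ in $[2L,4L]$ at which $[\delta F^2]\geq2^{-8}L^{-3}$.

We now apply Eq.~\eqref{cyl}. For each odd $L\geq3$ there is a temperature between $1/(4L)$ and $1/(2L)$, and a pair of sites at least $L-1$ bonds apart, such that
\begin{equation}\label{power}
G(x,z)\geq G_4(x,z)\geq2^{-12}L^{-5}.
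\end{equation}
Any exponential bound on $G$ for these samples, with a prefactor at most a power of $1/T$, must at these temperatures have a decay length of at least a constant times $1/(T\ln(1/T))$. No scaling assumption enters here. The two sites may however lie near a free edge, so Eq.~\eqref{power} is not by itself a statement about the bulk.

\section{The exponent $\eta$}

Eq.~\eqref{bound} is uniform in the lattice. It therefore passes to any ThL taken through planar samples, and for the bimodal model we may also average it over translations. We consider such a translation invariant limit.

Let $V_r$ be the value of $V$ for two plaquettes at opposite corners of a square of side $r$. In Eq.~\eqref{paths} we take the two paths along the sides of this square. Write
\begin{equation}
S_R=\sum_{\|z\|_\infty\leq2R}G_4(0,z),
\end{equation}
and let $R\leq r<2R$.

For a pair of perpendicular sides, each separation occurs at most once for each end of $f$, so the pair contributes at most $16S_R$. A pair of parallel sides contributes at most $8r$ times the sum of $G_4$ over two lattice rows, whose distance from the origin is $r$ plus a constant. Averaged over $r$ this is at most $32S_R$. There are two pairs of each kind, so
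\begin{equation}\label{chi}
\frac1R\sum_{r=R}^{2R-1}V_r\leq96\,S_R\leq96\,\chi(T).
\end{equation}

Whenever $\chi(T)$ is finite, the free energy of a distant pair of frustrated plaquettes is thus bounded in this averaged sense. This is the behavior which Ref.~\cite{read:00} predicted for the paramagnet, here deduced from the spin correlations alone.

Conversely, if $V_r$ is at least a constant times $r^{2\theta'}$ with $\theta'>0$, and $G\sim r^{-\eta}$, then $\eta\leq2-2\theta'$. If the left side of Eq.~\eqref{chi} is merely unbounded, then $\eta\leq2$. These bounds are much too weak to distinguish $\eta=0$ from $\eta=0.20$. The numerical evidence for $\eta=0$ in Refs.~\cite{fernandez:16,thomas:11} is neither confirmed nor contradicted by them.

\section{Scaling and zero temperature ordering}

The relation is more informative for decay lengths, where prefactors play no part. In the ThL let $O(r)$ be the supremum of $G$, of $G_4$ or of $|\Omega|$ over separations of at least $r$. Define the corresponding lengths $\xi$, $\xi_4$ and $\xi_\Omega$ as the upper limits of $r/|\ln O(r)|$ for $r\to\infty$, with the value $\infty$ if $O(r)$ does not tend to zero. For both models and all temperatures, Eq.~\eqref{bound} gives
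\begin{equation}\label{lengths}
\xi(T)\geq\xi_4(T)\geq\xi_\Omega(T).
\end{equation}
The Gaussian logarithm does not affect an exponential rate. Note that $\xi$ is the exponential correlation length; it shares its exponent with the second moment length only under the usual assumption of scaling with one length.

The domain wall data in the literature are for finite samples. To use them we need two hypotheses, neither of which is proved here.

-- On $L\times L$ cylinders $G$ decays exponentially, with a length of the order of the ThL value $\xi(T)$ and a prefactor at most a power of $1/T$. This is the kind of assumption by which data with $L\gg\xi$ are identified with the ThL \cite{lundow:15}.

-- The bimodal domain wall free energy on these cylinders follows the form proposed and tested numerically by Thomas {\it et al} \cite{thomas:10},
\begin{equation}\label{THM}
[\delta F^2]\approx(L/\ell_x)^{2\theta}\,\phi\big(T(L/\ell_x)^{-\theta}\big).
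\end{equation}
Here $L>\ell_x$, the crossover length is $\ell_x\sim T^{-1/\theta_S}$, and $\phi(t)>0$ for small $t$.

Choose $L=\ell_x(T/t)^{1/\theta}$ with $t$ small and fixed. Eq.~\eqref{THM} gives $[\delta F^2]\approx T^2\phi(t)/t^2$. By Eq.~\eqref{cyl}, $G$ at a distance of about $L/2$ is then at least a power of $T$. The first hypothesis forces $\xi$ to be at least a constant times $L/\ln(1/T)$. With $\xi\sim T^{-\nu}$ we obtain
\begin{equation}\label{nu}
\nu\geq\frac1{\theta_S}+\frac1{|\theta|}=5.58(4),
\end{equation}
using the exponents quoted in the Introduction.

The right side of Eq.~\eqref{nu} is the value suggested by the droplet argument of Ref.~\cite{thomas:10}. What is added here is that the inequality needs no droplet picture of the spin correlations. It does not need Eq.~\eqref{THM} in full either: any lower bound on $[\delta F^2]$ by a power of $T$, at the chosen $L$, is enough.

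For the Gaussian model $\ell_x$ is of order one. The same argument gives $\nu\geq1/|\theta|=3.58$, consistent with the direct estimate of Ref.~\cite{fernandez:16}.

\section{Conclusion}

In planar ISGs with symmetric interactions, the correlations of defect free energies are given exactly by Eq.~\eqref{exact} and are bounded by the fourth moment of the spin correlations. This holds at every temperature and in the ThL. The bounds \eqref{cyl}, \eqref{power}, \eqref{chi} and \eqref{lengths} follow without further assumptions.

Under the two hypotheses stated above, the bimodal exponent is at least $5.58(4)$. The estimate $4.8(2)$ of Ref.~\cite{lundow:15} would then be an effective exponent, and the true $\nu$ would differ from the Gaussian value by more than was found there. Such a difference in $\nu$ is compatible with the common scaling functions of Ref.~\cite{fernandez:16}, which are expressed in terms of $\xi/L$ rather than $T$. An upper bound on $\xi(T)$, and the value of $\eta$, remain open.

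\section{Appendix I: Quadratic identity}

Eq.~\eqref{perk} is a form of the identity of Refs.~\cite{mccoy:80,perk:80}. We give a derivation which fixes the sign and allows interactions of either sign. It uses the product of two replicas, as in bosonization arguments \cite{dubedat:11}.

Write the replicas as $\sigma$ and $\tau=q\sigma$, and put $q_g=q_uq_v$ for $g=uv$. Let $H_q$ be the graph of all sites and of the bonds with $q_g=1$. The joint Boltzmann weight is $\exp(2\sum_{g\in H_q}K_g\sigma_g)$. Define
\begin{equation}
R_q(J)=\sum_\sigma\sigma_e\sigma_f\exp\Big(2\sum_{g\in H_q}K_g\sigma_g\Big).
\end{equation}

The quantity $A$ is the weighted sum of $(\sigma_e-\tau_e)(\sigma_f-\tau_f)/2$. The quantity $B$ is the weighted sum of $\sigma_e\sigma_f\,q_{x'}(q_{y'}-q_y)$, which vanishes unless $q_f=-1$. Its terms with $q_e=1$ cancel under exchange of the replicas, since this multiplies $\sigma_e\sigma_f$ by $q_eq_f$. Therefore
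\begin{equation}\label{AB}
A=2{\sum_q}'R_q,\qquad B=2{\sum_q}'q_{x'}q_{y'}R_q,
\end{equation}
where the prime restricts the sums to $q_e=q_f=-1$. Neither $e$ nor $f$ belongs to $H_q$, so $A$ and $B$ do not depend on $K_e$ or $K_f$.

Each component of $H_q$ can be flipped freely. Hence $R_q$ vanishes, for all interactions, unless the four sites are joined in pairs in $H_q$. Since $q_x\neq q_{x'}$, there are two cases:

(i) $x$ is joined to $y$ and $x'$ to $y'$, so $q_{x'}q_{y'}=1$;

(ii) $x$ is joined to $y'$ and $x'$ to $y$, so $q_{x'}q_{y'}=-1$.

In both cases $e$ and $f$ connect the same two distinct components of $H_q$. Two components of a plane graph cannot both border two different faces. Indeed, two faces are separated by a cycle, and a component disjoint from that cycle lies on one side of it. It follows that $e$ and $f$, and with them $a$ and $b$, lie in a single face of $H_q$.

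The dual path from $a$ to $b$ thus crosses every cycle of $H_q$ an even number of times. On $H_q$ the reversal is therefore a gauge transformation $\epsilon$, and
\begin{equation}
R_q(J^{ab})=\epsilon_x\epsilon_{x'}\epsilon_y\epsilon_{y'}R_q(J).
\end{equation}
The sign is the parity of the crossings of the dual path with two simple paths in $H_q$ joining the pairs. These paths form a simple cycle together with $e$ and $f$.

In case (i) the cycle runs through $e$ and $f$ in opposite senses, so it separates $a$ from $b$. In case (ii) it runs through them in the same sense, and does not separate them. In both cases the sign equals $-s\,q_{x'}q_{y'}$. Inserting this in Eq.~\eqref{AB} gives the first relation in Eq.~\eqref{perk}. Applying that relation to $J^{ab}$ gives the second.

\section{Appendix II}

To prove Eq.~\eqref{Ibound} we first integrate $D$ over $k$ at fixed $k'$. Let $P_\pm(k)$ be the probabilities that $\sigma_e=\pm1$. Let $m_\pm$ and $n_\pm$ be the conditional averages of $\sigma_x\sigma_y$ and $\sigma_x\sigma_{y'}$ given $\sigma_e=\pm1$; these do not depend on $k$. Then
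\begin{align}
C(x,y)&=P_+m_++P_-m_-,\nonumber\\
C(x',y)&=P_+m_+-P_-m_-,
\end{align}
and similarly for $y'$ with $n_\pm$. Since $dP_+/dk=2P_+P_-$,
\begin{equation}
D=(m_-n_+-m_+n_-)\frac{dP_+}{dk}.
\end{equation}
Writing $C^\pm$ for the correlations at $k=\pm K_e$, direct expansion gives
\begin{align}
\int_{-K_e}^{K_e}D\,dk={}&C^-(x,y)\,C^+(x,y')\nonumber\\
&-C^+(x,y)\,C^-(x,y').
\end{align}
The modulus of this expression is at most half the sum of the squares of its four factors.

For $|k'|\leq|K_f|$ and $K_f\neq0$ we have
\begin{equation}
e^{k'\sigma_f}=\sum_\pm\frac{\sinh(K_f\pm k')}{\sinh2K_f}\,e^{\pm K_f\sigma_f},
\end{equation}
with non-negative coefficients. The Gibbs state at $k'$ is thus a mixture of those at $\pm K_f$. Each squared correlation at $k'$ is at most the sum of its values at $\pm K_f$. Integrating over $k'$,
\begin{equation}
|I|\leq|K_f|\sum_{z=y,y'}\sum_{\pm\pm}C_{\pm\pm}(x,z)^2,
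\end{equation}
where the subscripts give the signs applied to $K_e$ and $K_f$. This is trivially true also for $K_f=0$.

The sum has eight terms, so $I^2\leq8K_f^2\sum_z\sum_{\pm\pm}C_{\pm\pm}(x,z)^4$. The four choices of sign have the same distribution and leave $K_f^2$ unchanged. Averaging gives Eq.~\eqref{Ibound}.

\end{document}
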